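\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\Bbbk}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\G}{\mathsf G}
\newcommand{\sC}{\mathsf C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{A small model for framed configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give finite dimensional rational models for the framed configuration spaces of a closed simply connected smooth manifold of dimension at least four, as a module over the framed little disks operad. This proves and extends a conjecture of Idrissi, and classifies these modules up to rational equivalence.
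\end{abstract}

\maketitle

\section{Introduction}

The framed configuration space $\FM_M^{fr}(r)$ of an oriented smooth $n$-manifold $M$ is the compactified space of $r$ distinct points of $M$, each with an oriented orthonormal frame. These spaces form a right module over the framed little $n$-disks operad $\FM_n^{fr}$. Factorization homology \cite{AF} and the embedding calculus \cite{BW} see the manifold only through this module.

For closed simply connected $M$, Lambrechts and Stanley \cite{LS2} built finite dimensional algebras $\G_A(r)$ from a Poincar\'e duality model $A$ of $M$. Idrissi \cite{I} proved that they are real models of the unframed configuration spaces, and that they capture the action of the unframed operad if $M$ is parallelized; see also Campos--Willwacher \cite{CW}. Rational models in the parallelized case are due to Willwacher \cite{W2}. For the framed module, small models are known when $M$ is a surface \cite{I,CIW}. In higher dimensions the closest result is that of Campos--Ducoulombier--Idrissi--Willwacher \cite{CDIW}. Their model is defined over $\R$ and consists of infinite dimensional graph complexes, with a differential given by configuration space integrals. Idrissi \cite[Section 6]{I} conjectured that the small model persists, over $\R$, for formal simply connected closed manifolds of even dimension.

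Our aim is to prove this conjecture without the formality assumption, in both parities, and over $\Q$. Choose cocycles in $A$ representing the Pontryagin classes, and put
\[
\G_A^{fr}(r)=\G_A(r)\otimes H(\SO(n))^{\otimes r},
\]
where the differential sends the generators of the $i$-th copy of $H(\SO(n))$ to the Pontryagin and Euler cocycles in the $i$-th copy of $A$. Theorem \ref{thm:main} states that these algebras are a rational model of the module $\FM_M^{fr}$ whenever $n\geq4$ and $H^1(M;\Q)=0$. For even $n$ they form an honest Hopf comodule over $H(\FM_n^{fr})$. For odd $n$ the operad is not formal \cite{KW}, and they form a homotopy comodule over an explicit small model of it. As a consequence, two such manifolds have rationally equivalent modules if and only if they have the same oriented rational homotopy type and the same Pontryagin classes (Corollary \ref{cor:class}).

The method comes from the work of Lindell and Willwacher \cite{LW} on the operad itself. They decorate vertices by the acyclic Koszul complex of $H(B\SO(n))$. Over this complex the Maurer--Cartan element of the rotation action is gauge trivial, and the gauge transformation exchanges a twisted cocomposition for a twisted differential. We make the same exchange for modules. Once the twist sits in the differential, the frames disappear and only characteristic forms remain, which can be evaluated on $M$. We carry out the whole comparison in this setting. The Koszul decorations and the gauge transformation restore the frames at the end.

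Several other ingredients are borrowed. Equivariant graph integrals and homotopy cooperad models of the framed operad are from \cite{KW}, and the fiberwise coaction is from \cite{CDIW}. Labeled graphs and the degree count for their partition function are from \cite{CW,I}. Our evaluation of the equivariant integrals extends Kontsevich's vanishing lemma in the plane \cite{K}. It uses Schwinger parameters, as Balduf and Gaiotto \cite{BG} do in the non-equivariant setting. The descent to $\Q$ adapts the argument of \cite{S,GNPR} for formality.

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field $\K$ is $\Q$ or $\R$. Differentials have degree $+1$, and dgca means unital $\mathbb Z$-graded dg commutative algebra. We write $\Omega(X)$ for Sullivan's forms on a space $X$. For finite sets $W\subset U$ we put $U/W=(U\setminus W)\sqcup\{*\}$, and write $[u]$ for the image of $u\in U$.

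Throughout, $n\geq4$, $G=\SO(n)$, and $M$ is a closed connected oriented smooth $n$-manifold with $H^1(M)=0$. We realize $M$ as a Nash submanifold of $\R^{2n+1}$. Our model of $EG\to BG$ is the union of the Stiefel bundles $EG_N\to BG_N$ over the Grassmannians of oriented $n$-planes in $\R^N$, $N\geq 2n+1$. The Gauss map $M\to BG$ classifies $TM$.

\subsection{Characteristic classes}
The algebra $B=H(BG)$ is polynomial on $p_1,\dots,p_{m-1},e$ if $n=2m$, and on $p_1,\dots,p_m$ if $n=2m+1$. We put $q=0$ for even $n$, and $e=0$, $q=p_m/4$ for odd $n$. Thus $e$ has degree $n$ and $q$ has degree $2n-2$. The Koszul complex is the acyclic dgca
\[
K=B\otimes\Lambda(\bar b),\qquad d\bar b=b,
\]
where $b$ runs over the generators of $B$. The exterior factor is $H(G)$.

\subsection{Operads, modules and models}
A \emph{forest} is a finite poset in which the elements below any given one form a chain. Its minimal elements are its roots, and $\ch t$ is the set of immediate successors of $t$. A \emph{tree} is a forest with one root.

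Let $\cT$ be the category with two kinds of objects, trees and forests; a tree and the same poset viewed as a forest are different objects. The morphisms are the maps preserving both $\leq$ and incomparability, except that there are none from a forest to a tree. One should think of nested disks, lying in a disk or in $M$ respectively. The trees form the category of closed trees of \cite{Moe}. We write $\bullet$ for the tree with one element, and $\underline r$ for the forest with $r$ incomparable elements.

Let $P$ be a topological operad with $P(\emptyset)$ a point, and $N$ a right $P$-module. Their \emph{nerve} $\cN(P,N)$ is the presheaf on $\cT$ given by
\[
T\mapsto\prod_{t\in T}P(\ch t),\qquad F\mapsto N(\text{roots of }F)\times\prod_{t\in F}P(\ch t).
\]
Morphisms act by composing operations and filling unused inputs with the nullary operation.

A \emph{diagram} is a functor from $\cT$ to dgcas, and an \emph{equivalence} is a zigzag of objectwise quasi-isomorphisms. We use the projective model structure on diagrams, in which all objects are fibrant. A \emph{model} of $(P,N)$ is a diagram equivalent to $\Omega(\cN(P,N))$. The inclusions of subtrees provide K\"unneth maps. Thus, as in \cite{KW,LW,CDIW}, models are compared through homotopy Hopf cooperads and comodules, here with the nullary operation included. An honest Hopf cooperad and comodule have a nerve defined by tensor products, and we call them a model if their nerve is one.

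We also need a version over $B$. A \emph{$B$-pair} $(\mathsf P,\mathsf N)$ consists of a Hopf cooperad $\mathsf P$ over $B$ with $\mathsf P(\emptyset)=B$, dg $B^{\otimes U}$-algebras $\mathsf N(U)$, and equivariant, coassociative, counital maps of $B^{\otimes U}$-algebras
\[
\mathsf N(U)\to\mathsf N(U/W)\otimes_B\mathsf P(W).
\]
The tensor product uses the copy of $B$ indexed by $*$. The nerve $\cN(\mathsf P,\mathsf N)$ is defined by tensor products over $B$, using one copy of $B$ for each root. All our $\mathsf P(U)$ will be semifree $B$-modules, so these tensor products are derived.

\subsection{Framed and fiberwise configuration spaces}
Let $\FM_n$ be the Fulton--MacPherson operad and $\FM_M(U)$ the Axelrod--Singer compactification of the configuration space of $M$, see \cite{LV,CW}. The framed versions are
\[
\FM_n^{fr}(U)=\FM_n(U)\times G^U,\qquad \FM_M^{fr}(U)=\FM_M(U)\times_{BG^U}EG^U.
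\]
Without frames one can still insert a configuration in $T_xM$ at a point $x$. This gives a presheaf $Y=Y_M$ on $\cT$,
\[
Y(T)=EG\times_G\prod_{t\in T}\FM_n(\ch t),\qquad
Y(F)=\FM_M(U)\times_{BG^U}\prod_{u\in U}Y(T_u),
\]
where $U$ is the set of roots of $F$ and $T_u$ is the tree with root $u$. In particular $Y(\bullet)=BG$ and $Y(\underline r)=\FM_M(r)$.

\subsection{The Lambrechts--Stanley algebras}
A \emph{Poincar\'e duality model} of $M$ is a finite dimensional connected dgca $A$ with a chain map $\epsilon:A\to\K[-n]$ for which the pairing $\epsilon(aa')$ is perfect. It comes with an identification $H(A)=H(M)$ that is induced by a zigzag to $\Omega(M)$ and takes $\epsilon$ to $\int_M$. Such models exist because $H^1(M)=0$ \cite[Theorem 1.1]{LS1}.

For bases with $\epsilon(a_ia_j^*)=\delta_{ij}$ put $\Delta_A=\sum(-1)^{|a_i|}a_i\otimes a_i^*$. This is a $(-1)^n$-symmetric cocycle with $(a\otimes1)\Delta_A=(1\otimes a)\Delta_A$. We always make $A$ a $B$-algebra by sending $e$ to the product $\mu(\Delta_A)$, which represents the Euler class, and each generator $p_i$ to an arbitrary cocycle representing $p_i(M)$. Then $q$ goes to zero, since $2n-2>n$.

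Consider generators $\omega_{uv}=(-1)^n\omega_{vu}$ of degree $n-1$, for distinct $u,v\in U$, and let $\mathrm{Ar}_{uvw}=\omega_{uv}\omega_{vw}+\omega_{vw}\omega_{wu}+\omega_{wu}\omega_{uv}$. Define
\begin{align*}
\G_A(U)&=A^{\otimes U}[\omega_{uv}]\big/\big(\omega_{uv}^2,\ \mathrm{Ar}_{uvw},\ (a_u-a_v)\omega_{uv}\big),& d\omega_{uv}&=(\Delta_A)_{uv},\\
\sC(U)&=B[\omega_{uv}]\big/\big(\omega_{uv}^2-q,\ \mathrm{Ar}_{uvw}+q\big),& d\omega_{uv}&=e.
\end{align*}
The first is the algebra of \cite{LS2}. For odd $n$, relations of the second kind appear in \cite{Mos}. The formulas
\begin{equation}\label{equ:cocomp}
a_u\mapsto a_{[u]}\otimes1,\qquad
\omega_{uv}\mapsto\begin{cases}1\otimes\omega_{uv}&\text{if }u,v\in W,\\ \omega_{[u][v]}\otimes1&\text{otherwise}\end{cases}
\end{equation}
respect the relations and the differentials. They make $(\sC,\G_A)$ a $B$-pair, whose nerve we denote by $\cS_A$.

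For ordered $U$, the \emph{Arnold monomials} are the products $\omega_{u_1v_1}\cdots\omega_{u_kv_k}$ with $u_i<v_i$ and $v_1<\dots<v_k$. They are a basis of $H(\FM_n(U))$. The space $\G_A(U)$ is the direct sum, over these monomials, of the spaces $A^{\otimes U\setminus\{v_1,\dots,v_k\}}$.

\subsection{Semi-algebraic forms}
We use the following facts from \cite[Theorem 6.1, Section 8]{HLTV} and \cite[Section 2, Appendix C]{CW}. On compact semi-algebraic sets there is a dgca $\Omega_{PA}$, connected to the real Sullivan forms by a natural zigzag of quasi-isomorphisms. It has a natural quasi-isomorphic subalgebra $\Omega_{triv}$ containing the Nash forms. Forms in $\Omega_{triv}$ extend from closed semi-algebraic subsets, by the semi-algebraic Tietze theorem. They can be integrated along oriented semi-algebraic bundles with compact fibers, with values in $\Omega_{PA}$, and the Stokes, product and base change formulas hold. The maps forgetting points in $\FM_M$ and $\FM_n$ are such bundles, see also \cite[Section 5]{LV}.

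By $\Omega_{PA}(Y)$ we mean the functorial homotopy limit over $N$ of the diagrams obtained by replacing $EG$ with $EG_N$. It is equivalent to $\Omega(Y)$ over $\R$, since the cohomology stabilizes in each degree.

\section{Khoroshkin and Willwacher's integrals}\label{sec:integrals}

In this section and the next, $\K=\R$. The rotation action on $\FM_n$ is encoded by a family of equivariant integrals, which are computed in \cite{KW} up to gauge equivalence. We need their exact values for one particular choice of form.

Let $\Theta$ be the Mathai--Quillen Thom form of $\R^n$ in the Cartan model for $G$ \cite{MQ}. Write $\R^n=\C^m$ or $\R\times\C^m$. On the Lie algebra of the maximal torus, in suitable linear coordinates $y_j$, the form $\Theta$ is the product of the forms
\[
\Theta_j(w)=\tfrac1\pi\exp(-|w|^2)\big(y_j+\tfrac i2\,dw\,d\bar w\big)
\]
on the factors $\C$ and, for odd $n$, of $\Theta_0(t)=\pi^{-1/2}\exp(-t^2)\,dt$. Integrating along rays gives an equivariant form on $S^{n-1}$ with polynomial coefficients,
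\[
\psi(x)=\pm\int_{s\in(0,\infty)}\Theta(sx).
\]
We choose the sign so that the corresponding integral over $(1,\infty)$ is a primitive of $\Theta$ on $\R^n\setminus0$. Then $d\psi=e$, the relative cocycle $(e,\psi)$ represents the Thom class, and the antipode multiplies $\psi$ by $(-1)^n$. The Thom class of the diagonal of $M$ maps to $[\Delta_A]\in H(M^2)$ \cite[Theorem 11.11]{MS}. For odd $n$ this involves a sign convention, which we absorb into $\Theta$.

\begin{proposition}\label{prop:vanish}
Let $\Gamma$ be a graph without loops, with vertex set $V$ and edge set $E$. Let $\psi_\ell$ be the pullback of $\psi$ by the direction of the edge $\ell$. If $|V|\geq3$, then
\[
\int_{\FM_n(V)}\prod_{\ell\in E}\psi_\ell=0\in B.
\]
\end{proposition}

\begin{proof}
If $\Gamma$ is disconnected, translating one component changes no edge direction, so the integrand has no part of top degree. Let $\Gamma$ be connected. An invariant polynomial is determined by its restriction to the torus, so we may treat the $y_j$ as nonzero numbers.

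Let $x_\ell\in\R^n$ be the difference of the endpoints of $\ell$. Up to sign, our integral is that of $\prod_\ell\Theta(r_\ell x_\ell/|x_\ell|)$ over $\FM_n(V)\times(0,\infty)^E$. It converges absolutely, because the edge directions are smooth on the compact space $\FM_n(V)$ and the decay in the $r_\ell$ is Gaussian. Put $s_\ell=r_\ell/|x_\ell|$. Use translations to fix one vertex at the origin, and dilations to achieve $\sum s_\ell=1$. With $k=|V|-1$ the integral becomes
\begin{equation}\label{equ:schwinger}
\pm\int_{\Sigma\times(\R^n)^k}\prod_\ell\Theta(s_\ell x_\ell),
\end{equation}
where $\Sigma$ is the open simplex of dimension $|E|-1$.

We integrate out the $j$-th complex coordinates $z\in\C^k$ of the vertices, writing $y=y_j$. The arguments of the forms $\Theta_j$ are the entries of $w=Dz$. Here $D=\operatorname{diag}(s)\,\partial$, and $\partial$ is the reduced incidence matrix, which is real and injective. Put $L=D^TD$ and $\vartheta=\frac12L^{-1}dL$. Since $\operatorname{diag}(s)$ is diagonal,
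\[
dD^T\wedge dD=0,\qquad D^TdD=dD^TD=\tfrac12dL=L\vartheta=\vartheta^TL.
\]
Hence $\sum_\ell dw_\ell\,d\bar w_\ell=\eta^TL\bar\eta-z^TL\vartheta^2\bar z$, where $\eta=dz+\vartheta z$. Therefore
\[
\prod_\ell\Theta_j(w_\ell)=\Big(\frac y\pi\Big)^{|E|}
\exp\Big(-z^TL\big(1+\tfrac i{2y}\vartheta^2\big)\bar z\Big)\,
\exp\Big(\tfrac i{2y}\,\eta^TL\bar\eta\Big).
\]
The part of the last factor that contains all $dz_a$ and $d\bar z_a$ is $y^{-k}\det L$ times the volume form of $\C^k$. The Gaussian integral over $\C^k$ thus equals
\[
(y/\pi)^{|E|-k}\det\big(1+\tfrac i{2y}\vartheta^2\big)^{-1}.
\]
Every positive even power of a matrix of one-forms has trace zero. So the determinant is $1$, and the result is a constant function on $\Sigma$.

We do this for every $j$. For even $n$, \eqref{equ:schwinger} reduces to the integral of a $0$-form over $\Sigma$, which has positive dimension. For odd $n$ it reduces to a multiple of the integral of the $|E|$-form $\prod_\ell\Theta_0(s_\ell t_\ell)$ over $\Sigma\times\R^k$, which has dimension $|E|+|V|-2>|E|$. Both vanish.
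\end{proof}

\begin{lemma}\label{lem:C}
The Arnold monomials are a $B$-basis of $\sC(U)$. For odd $n$, the assignment $\omega_{uv}\mapsto[\psi_{uv}]$ is an isomorphism $\sC(U)\to H_G(\FM_n(U))$. The integrals $c_k=\int_{S^{n-1}}\psi^k$ are given by $c_1=\pm1$, $c_{2j}=0$ and $c_{2j+1}=c_1q^j$.
\end{lemma}

\begin{proof}
For even $n$ we have $\sC(U)=B\otimes H(\FM_n(U))$ as algebras, and $\psi^2=0$. Let $n$ be odd. By Leray--Hirsch, the Arnold monomials in the $[\psi_{uv}]$ are a basis of the equivariant cohomology. By localization, this cohomology injects into the torus equivariant cohomology of the fixed set $\FM_1(U)$. There $\psi_{uv}$ equals $\pm\frac12\prod_j(y_j/\pi)$, according to the order of $u$ and $v$ on the line. The square of this element is $q$, and both relations of $\sC(U)$ follow. Since the Arnold monomials span $\sC(U)$, the map is an isomorphism. The formula for $c_k$ follows from $[\psi]^2=q$.
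\end{proof}

The canonical connections on the $EG_N$ are compatible with each other. Their Chern--Weil maps turn the elements of $B$ and the form $\psi$ into Nash forms on $BG_N$ and on its sphere bundle, and hence on $M$ and on $\partial\FM_M(2)$. We keep the same names for these forms. The Chern--Weil maps commute with integration along the fiber.

\section{Graph complexes}

\subsection{Definitions}
We first fix the labels and the propagator.

\begin{lemma}\label{lem:prop}
There are quasi-isomorphisms of $B$-algebras $A\xleftarrow{\rho}R\xrightarrow{\sigma}\Omega_{triv}(M)$, a cocycle $\Delta_R\in R\otimes R$, and a form $\varphi\in\Omega_{triv}^{n-1}(\FM_M(2))$, the last two $(-1)^n$-symmetric, such that
\[
\rho(\Delta_R)=\Delta_A,\qquad\mu(\Delta_R)=e,\qquad d\varphi=\sigma(\Delta_R),\qquad\varphi|_{\partial\FM_M(2)}=\psi.
\]
\end{lemma}

\begin{proof}
Start with a Sullivan model and quasi-isomorphisms $\rho,\sigma$ inducing the given identification. For each generator $b$ of $B$, choose a cocycle $r_b$ representing the corresponding class of $M$. Adjoin free generators $t_b,dt_b$ and send $b$ to $r_b+dt_b$. We can define $\rho(t_b)$ and $\sigma(t_b)$ so that both maps are $B$-linear. Adjoining further acyclic pairs makes $\rho$ surjective. Then $R\otimes R\to(A\otimes A)\times_AR$ is a surjective quasi-isomorphism. We obtain $\Delta_R$ by lifting the cocycle $(\Delta_A,e)$ and symmetrizing.

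The pair $(\sigma\Delta_R,\psi)$ defines a class in $H^n(\FM_M(2),\partial)=H^n(M^2,M)$. This group injects into $H^n(M^2)$, since the diagonal is a retract. The image of our class is the difference of $[\Delta_A]$ and the image of the Thom class, so it is zero. Since forms extend from the boundary, $\sigma\Delta_R$ has a primitive with boundary value $\psi$. We symmetrize it.
\end{proof}

A graph on $U$ has the set $U$ of external vertices, finitely many unnumbered internal vertices of degree $-n$, and edges $\omega_{uv}=(-1)^n\omega_{vu}$ of degree $n-1$. Multiple edges are allowed, but loops are not. \emph{Local} graphs have coefficients in $B$. In a \emph{global} graph each vertex carries a label in $R$. Graphs are multiplied by gluing along $U$. The differential is the sum of the differential of $R$ and the following operations.
\begin{itemize}
\item \emph{Splitting.} Delete an edge. Multiply by $e$ in the local case, and multiply the labels of its endpoints by $\Delta_R$ in the global case.
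\item \emph{Contraction.} Take two vertices, not both external, joined by exactly $k$ edges. Delete these edges, merge the vertices, and multiply by $c_k$ (at the merged vertex, in the global case).
\item \emph{Removal}, in the local case only. Delete an internal vertex of valence $k$ together with its edges, and multiply by $c_k$.
\end{itemize}
The cocomposition along $W\subset U$ is
\begin{equation}\label{equ:graphcocomp}
\Gamma\mapsto\sum_S\pm\,\Gamma/S\otimes\Gamma_S.
\end{equation}
Here $S$ runs over the sets of vertices with $S\cap U=W$, and $\Gamma_S$ is the full subgraph on $S$, regarded as a local graph. The labels in $S$ are multiplied and placed at the vertex $*$ of $\Gamma/S$.

This is operadic twisting \cite{DW}, used for comodules as in \cite{CW,I}, with respect to the functional $\omega^k\mapsto c_k$. Its signs are those of Stokes' formula, when a graph is read as an integral over its internal vertices. Twisting requires that the functional be closed and satisfy the Jacobi identity. These conditions are Stokes' formula on $\FM_n(2)$ and, in view of Proposition \ref{prop:vanish}, on $\FM_n(3)$. In checking that \eqref{equ:graphcocomp} is a chain map, the splittings match because $\mu(\Delta_R)=e$. The contraction of an internal vertex $v$ with $*$ in $\Gamma/S$ cancels the removal of $v$ from $\Gamma_{S\cup\{v\}}$.

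A \emph{vacuum component} is a connected component without external vertices. Let $\Graphs(U)$ be the algebra of local graphs modulo those with a vacuum component. Let $\mathsf V$ be the dgca of global graphs on $\emptyset$. For a dgca map $Z:\mathsf V\to\R$, let $\Graphs_R^Z(U)$ be the algebra of global graphs in which vacuum components are replaced by their values under $Z$. We also allow $Z$ to take values in $\R[t,dt]$, and then extend scalars. If $S$ meets a vacuum component of $\Gamma$, then $\Gamma_S=0$. Hence \eqref{equ:graphcocomp} is $\mathsf V$-linear and makes $(\Graphs,\Graphs_R^Z)$ a $B$-pair.

\subsection{Integration}
For a global graph $\Gamma$, apply $\sigma$ to the labels, put $\varphi$ on the edges, and integrate over the positions of the internal vertices. This gives a form $I(\Gamma)$ on $\FM_M(U)$. For $U=\emptyset$ we write $Z_\varphi(\Gamma)$ instead. For a local graph we use $\psi$, and obtain forms on $EG_N\times_G\FM_n(U)$. In the local case with $|U|\leq1$, we put $I(\Gamma)=0$ if $\Gamma$ has internal vertices.

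\begin{lemma}\label{lem:I}
The map $Z_\varphi$ is a dgca map, and $I$ defines a map of diagrams $\cN(\Graphs,\Graphs_R^{Z_\varphi})\to\Omega_{PA}(Y)$.
\end{lemma}

\begin{proof}
Multiplicativity and compatibility with forgetting points follow from the product and base change formulas, as in \cite[Section 9]{LV}. A local graph with a vacuum component integrates to zero, since translating that component moves along the fiber and changes no edge direction. Dilating about an external vertex shows the same for a local graph that has internal vertices and only one non-isolated external vertex. This agrees with our convention for $|U|\leq1$.

Over the stratum where $W$ has collapsed, the fiber is a union of products with disjoint interiors, indexed by the sets $S$ in \eqref{equ:graphcocomp}. On the piece indexed by $S$, an edge inside $S$ restricts to $\psi$, because $\varphi|_\partial=\psi$. All other edges and all labels are pulled back from the quotient configuration. So $I$ respects cocomposition.

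It remains to apply Stokes' formula. The differential of the integrand gives the differential of $R$ and the splittings. The faces of the fiber are indexed by collapsing sets $S$ with at most one external vertex and, in the local case, also by proper subsets $S\supset U$ of the vertex set $V$. On such a face we first integrate over $\FM_n(S)$, respectively over $\FM_n(V/S)$. This is legitimate by Fubini's theorem, since PA forms are determined by their integrals over semi-algebraic chains. By Proposition \ref{prop:vanish} the result is zero unless $|S|=2$, respectively $|V/S|=2$. These faces give the contractions and the removals.
\end{proof}

\subsection{Cohomology of the graph complexes}
Let $v$ be a univalent internal vertex of a global graph. We shall use the following observation.
\begin{itemize}
\item[$(*)$] After applying $\rho$, contracting the edge at $v$ cancels against splitting this edge and applying $\epsilon$ at $v$.
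\end{itemize}
Indeed, the identity $(a\otimes1)\Delta_A=(1\otimes a)\Delta_A$ reduces this to the label $1$. It then says that the integral of $d\varphi$ over a fiber of $\FM_M(2)\to M$ equals the boundary term. In the local case, contracting the edge at $v$ likewise cancels against removing $v$.

Define an algebra map $Z_A:\mathsf V\to\R$ by $\epsilon\rho$ on graphs with one vertex, and by zero on all other connected graphs. It is a chain map, by $(*)$ and because $\rho(q)=0$.

We will meet graphs labeled by $H=H(M)$, for which we fix a homogeneous basis containing $1$. Let $\delta$ be the sum of the contractions of those simple edges that have an internal endpoint, but no univalent internal endpoint. Call a vertex \emph{plain} if it is internal, bivalent and labeled by $1$. A \emph{string} is a path whose interior vertices are plain. The two contractions at a plain vertex have opposite signs. Hence, as in \cite[Proposition 3.4]{W1}:
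\begin{itemize}
\item[$(**)$] The terms of $\delta$ along a string add up to $\pm$ the shortened string if their number is odd, and to zero otherwise.
\end{itemize}

\begin{lemma}\label{lem:pi}
Let $\Pi$ send graphs with internal vertices to zero and apply $\rho$ to the labels. Then $\Pi:(\Graphs,\Graphs_R^{Z_A})\to(\sC,\G_A)$ is a quasi-isomorphism of $B$-pairs.
\end{lemma}

\begin{proof}
Clearly $\Pi$ respects products and cocompositions. To see that it is a chain map, we must show that $\Pi d\Gamma=0$ if $\Gamma$ has exactly one internal vertex $v$. In the local case $I(d\Gamma)$ is exact. For odd $n$ we conclude by Lemma \ref{lem:C}, and for even $n$ by restricting to a fiber $\FM_n(U)$. In the global case we use $(*)$ if $v$ is univalent. Otherwise the label of $v$ can be moved to one fixed neighbor in every term, and what remains is the local identity with $q=0$.

In the global case, filter both sides by the number of edges. On the first page, $R$ and $A$ are replaced by $H$. The resulting complexes are finite dimensional for each number of edges, so all further spectral sequences converge. Next filter by the number of edges minus the number of internal vertices. By $(*)$ the remaining differential is $\delta$ on the source, and it is zero on the target. It preserves the partition of $U$ into connected components, so it suffices to treat connected graphs on $\{1,\dots,r\}$.

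If the vertex $r$ is univalent and labeled by $1$, let the \emph{tail} be the maximal string starting there. Otherwise let the tail have length $0$. Filter by the number of edges outside the tail. The associated graded complex is a sum of complexes in which only the length $j$ of the tail varies. By $(**)$ there are three cases.
\begin{itemize}
\item The tail ends at an internal vertex that is not univalent. We include $j=0$, where this vertex has merged with $r$. The differential $j\mapsto j-1$ is nonzero exactly for odd $j$, so the complex is acyclic.
\item The tail ends at another external vertex. Then $j\geq1$, and only $j=1$ survives.
\item We have $r=1$, and the graph is a single vertex or a tail ending at a univalent internal vertex. The differential is nonzero exactly for even $j\geq2$, and only $j=0$ survives.
\end{itemize}
So for $r=1$ the cohomology is $H$. For $r\geq2$ it is that of the subcomplex in which the tail is one edge to another external vertex. This subcomplex is a sum of $r-1$ copies of the complex for $r-1$. By induction, the cohomology has a basis of connected Arnold monomials with a label at the vertex $1$, and so does the target.

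In the local case, filter directly by the number of edges minus the number of internal vertices, which is nonnegative. The same argument applies, with all labels equal to $1$, and we conclude by Lemma \ref{lem:C}.
\end{proof}

\subsection{The partition function}

\begin{proposition}\label{prop:Z}
The propagator $\varphi$ can be chosen so that there is a dgca map $Z_t:\mathsf V\to\R[t,dt]$ with $Z_0=Z_A$ and $Z_1=Z_\varphi$.
\end{proposition}

\begin{proof}
The algebra $\mathsf V$ is free on the connected graphs, and its differential is linear plus quadratic. So dgca maps $\mathsf V\to\R$ are the Maurer--Cartan elements of a dg Lie algebra of functionals on connected graphs. Let $\mathfrak g$ be its twist by $Z_A$. We have $\mathfrak g=\prod_{k\geq0}\mathfrak g_k$, where $k$ counts edges, and
\[
[\mathfrak g_j,\mathfrak g_k]\subset\mathfrak g_{j+k+1},\qquad D=D_0+D_1+\cdots,\qquad D_i\mathfrak g_k\subset\mathfrak g_{k+i}.
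\]
Here $D$ is the differential, and $D_0$ comes from that of $R$. In particular $\mathfrak g$ is pronilpotent. It suffices to show that $z=Z_\varphi-Z_A$ is gauge trivial. The space $\mathfrak h=H(\mathfrak g,D_0)$ is dual to the space of connected graphs labeled by $H$, and $\mathfrak h^1$ is dual to the graphs of degree $0$.

We claim that $H^1(\mathfrak h,D_1)$ vanishes for $k\geq2$. We prove the dual statement for graphs. Filter by the first Betti number of the graph. By $(*)$, the remaining differential on graphs with at least two edges is $\delta$. Then filter by the number of vertices that are not plain. A cycle of $j$ plain vertices has degree $-j\neq0$. Every other graph arises from a core without plain vertices by replacing edges with strings. The associated graded complex of a core is the tensor product of the complexes of its strings, modulo the symmetries of the core.

We apply $(**)$ to these strings. A string with exactly one univalent end gives an acyclic complex. So does a string with two univalent ends, or with equal ends, because its length is then at least $2$. For any other string only length $1$ survives. We are left with graphs that have neither plain nor univalent vertices. Their degree is
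\[
\sum_v\Big(\tfrac{n-1}2\operatorname{val}(v)-n+|a_v|\Big),
\]
where $a_v$ is the label of $v$. A vertex of valence at least $3$ contributes at least $(n-3)/2>0$. A bivalent vertex contributes $|a_v|-1>0$, since $H^1=0$. This proves the claim.

We now remove the components $z_k$ one by one. The component $z_0=\int_M\sigma-\epsilon\rho$ vanishes on cohomology, so it is $D_0$-exact. We remove it by a gauge transformation that does not depend on $\varphi$.

After this, $[z_1]\in\mathfrak h^1$ is a functional on graphs with one edge, whose labels $a,a'$ have total degree $n+1$. Since $H^{n-1}(M)=0$, every $(-1)^n$-symmetric class in $H^{n-1}(M^2)$ is represented by a $(-1)^n$-symmetric cocycle $\theta\in R\otimes R$ with $\mu(\theta)=0$. Replacing $\varphi$ by $\varphi+\sigma\theta$ preserves Lemma \ref{lem:prop}, and changes $[z_1](a,a')$ by $\pm\int_{M^2}[\theta]\,(a\otimes a')$. By Poincar\'e duality we can thus achieve $[z_1]=0$.

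Finally, suppose that $z$ starts with $z_k$, where $k\geq1$. The Maurer--Cartan equation gives $D_0z_k=0$ and $D_1z_k+D_0z_{k+1}=0$. By the claim, or by our choice of $\varphi$ if $k=1$, we have
\[
z_k=D_1x+D_0x',\qquad x\in\mathfrak g^0_{k-1},\quad x'\in\mathfrak g_k^0,\quad D_0x=0.
\]
The gauge transformation by $x+x'$ changes $z$ by $-D(x+x')$ and by brackets with at least $2k>k$ edges. So it removes $z_k$. The product of all these transformations converges.
\end{proof}

Evaluating at $t=0,1$ gives quasi-isomorphisms, as one sees by filtering by the number of edges. We obtain a zigzag of quasi-isomorphisms of $B$-pairs
\begin{equation}\label{equ:pairs}
(\sC,\G_A)\leftarrow(\Graphs,\Graphs_R^{Z_A})\leftarrow(\Graphs,\Graphs_R^{Z_t})\to(\Graphs,\Graphs_R^{Z_\varphi}).
\end{equation}

\section{A small model for the framed configuration spaces}

\subsection{Koszul decorations}
Call a diagram $\cX$ \emph{based} if it comes with a dgca map $B\to\cX(\bullet)$. The elements of a tree or forest $T$ are the morphisms $\bullet\to T$. So a base is the same as a map to $\cX$ from the cofibrant diagram $T\mapsto B^{\otimes T}$. We decorate every element of $T$ by a Koszul complex:
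\[
\cX^{fr}(T)=\cX(T)\otimes_{B^{\otimes T}}K^{\otimes T}.
\]
This is again a diagram. It has finitely many new exterior generators $\bar b_t$, $t\in T$, so $\cX\mapsto\cX^{fr}$ preserves quasi-isomorphisms.

\begin{lemma}\label{lem:frames}
For any base $B\to\Omega(BG)$ inducing the identity in cohomology, $\Omega(Y)^{fr}$ is a model of $(\FM_n^{fr},\FM_M^{fr})$.
\end{lemma}

\begin{proof}
Let $Y^{fr}(T)=Y(T)\times_{BG^T}EG^T$. Its points are points of $Y(T)$ together with a frame for each $t\in T$. Since $EG$ is contractible, the base extends to $K\to\Omega(EG)$. The resulting map $\Omega(Y)^{fr}\to\Omega(Y^{fr})$ is a quasi-isomorphism by the Eilenberg--Moore theorem.

Expressing the configuration and the frames of $\ch t$ in the frame of $t$ gives a map of presheaves $Y^{fr}\to\cN(\FM_n^{fr},\FM_M^{fr})$. On forests it is a homeomorphism. On trees it is a projection with fiber $EG$, which records the frame of the root.
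\end{proof}

\subsection{The model}
Our model is $\cS_A^{fr}$. Its value on $\underline r$ is the algebra $\G_A^{fr}(r)$ of the introduction,
\[
\G_A^{fr}(U)=\G_A(U)\otimes\Lambda(\bar b_u)_{u\in U},\qquad d\bar b_u=b_u.
\]
For even $n$ we also consider $\mathsf e_n^{fr}(U)=H(\FM_n(U))\otimes\Lambda(\bar b_u)_{u\in U}$, with zero differential. It is a Hopf cooperad, and $\G_A^{fr}$ is a Hopf comodule over it, with the twisted cocomposition
\begin{equation}\label{equ:twisted}
\omega_{uv}\mapsto\bar e_*\otimes1+1\otimes\omega_{uv},\qquad
\bar b_u\mapsto\bar b_*\otimes1+1\otimes\bar b_u\qquad(u,v\in W).
\end{equation}
All other generators go to the first factor, as in \eqref{equ:cocomp}. The cooperad $\mathsf e_n^{fr}$ is $H(\FM_n^{fr})$, by \cite{SW} or by the following theorem.

\begin{thm}\label{thm:main}
Let $\K$ be $\Q$ or $\R$. Let $M$ be a closed connected oriented smooth manifold of dimension $n\geq4$ with $H^1(M;\K)=0$. Let $A$ be any Poincar\'e duality model of $M$ over $\K$, with any choice of Pontryagin cocycles.
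\begin{enumerate}
\item The diagram $\cS_A^{fr}$ is a model of $(\FM_n^{fr},\FM_M^{fr})$. The equivalence can be chosen so that its restriction to trees, that is, to the operad, is independent of $M$ and $A$.
\item For even $n$ the same holds for the Hopf cooperad $\mathsf e_n^{fr}$ with its Hopf comodule $\G_A^{fr}$.
\end{enumerate}
\end{thm}

For formal $M$ we may take $A=H(M)$. Part (2) is then Idrissi's conjecture, whose two-dimensional case he proved in \cite{I}. We prove the theorem in section \ref{sec:proof}, after three preparatory steps.

\subsection{Moving the twist into the cocomposition}
Let $n$ be even. The differential of $\sC$ is $e\,\iota$, where $\iota$ is the derivation with $\iota\omega_{uv}=1$. Over $K$ it is trivialized by $\exp(-\bar e\,\iota)$. This is the gauge transformation of \cite{LW} in our setting.

\begin{lemma}\label{lem:gauge}
For even $n$ there is a quasi-isomorphism $\Phi:\cN(\mathsf e_n^{fr},\G_A^{fr})\to\cS_A^{fr}$.
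\end{lemma}

\begin{proof}
Let $\Phi$ be the inclusion on the factor $\G_A^{fr}$. On the factor $\mathsf e_n^{fr}(\ch t)$ put
\[
\Phi(\omega_{uv})=\omega_{uv}-\bar e_t,\qquad\Phi(\bar b_u)=\bar b_u-\bar b_t.
\]
These elements are closed. The Arnold relation is preserved when the same odd element is subtracted from all $\omega_{uv}$, so $\Phi$ is a dgca map. It clearly commutes with inclusions of subtrees, with forgetting points, and with counits. For the cocomposition \eqref{equ:twisted} with $*\in\ch t$ we have
\[
(\bar e_*-\bar e_t)+(\omega_{uv}-\bar e_*)=\omega_{uv}-\bar e_t,\qquad
(\bar b_*-\bar b_t)+(\bar b_u-\bar b_*)=\bar b_u-\bar b_t.
\]
For the coaction on $\G_A^{fr}$ the same identities apply without the terms indexed by $t$. Hence $\Phi$ is natural.

The change of generators is triangular. So $\Phi$ is an isomorphism on forests. On a tree it identifies the target with the source tensored with the copy of $K$ at the root.
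\end{proof}

\subsection{The comparison without frames}
Let $F_i$ be the forest obtained from $\underline r$ by giving $i$ two successors $a,a'$. Let $F_i^a$ and $F_i^{a'}$ be the subforests containing only one of them. Map $\underline{r+1}$ to $F_i$ by $i\mapsto a$ and $r+1\mapsto a'$, fixing the other elements. Every diagram $\cX$ then gives a natural commutative square
\begin{equation}\label{equ:square}
\begin{tikzcd}
\cX(\underline r)\otimes\cX(\underline1)\ar[r]\ar[d]&\cX(\underline{r+1})\ar[d]\\
\bigoplus_{i=1}^r\cX(F_i^a)\otimes^{\mathbb L}_{\cX(\underline r)}\cX(F_i^{a'})\ar[r]&\bigoplus_{i=1}^r\cX(F_i),
\end{tikzcd}
\end{equation}
where $\otimes^{\mathbb L}$ is the two-sided bar construction. For $\cX=\cS_A$ and $\cX=\Omega(Y)$ the lower left corner is equivalent to $\bigoplus_i\cX(\underline r)$.

In both cases the square is homotopy cartesian. For $\cS_A$, after this identification, the rows are injective, and the right column identifies both cokernels with $\bigoplus_i\G_A(r)\,\omega_{i,r+1}$. For $\Omega(Y)$ the square comes from a square of bundles over $\FM_M(r)$. Over an interior point, the fibers exhibit $M$ as the homotopy pushout that collapses the $r$ boundary spheres of the blow-up of $M$ at $r$ points.

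\begin{proposition}\label{prop:real}
The map $I$ of Lemma \ref{lem:I} is a quasi-isomorphism. Hence $\cS_A$ and $\Omega(Y)$ are equivalent over $\R$.
\end{proposition}

\begin{proof}
Consider first the $B$-linear map from $\Graphs(U)$ to the forms on $EG\times_G\FM_n(U)$. By the Eilenberg--Moore theorem, applying $-\otimes_B^{\mathbb L}\R$ gives the map $\Graphs(U)\otimes_B\R\to\Omega_{PA}(\FM_n(U))$. The latter is a quasi-isomorphism, since by Lemma \ref{lem:pi} the Arnold monomials are a basis of the cohomology on both sides. The cone of the original map has cohomology bounded below, so it is acyclic by the graded Nakayama lemma.

By Eilenberg--Moore again, $I$ is a quasi-isomorphism on all trees. Likewise it is one on all forests with $r$ roots as soon as it is one on $\underline r$. The case $r=0$ is trivial. For $r=1$, the map $R\to\Graphs_R^{Z_\varphi}(1)$ is a quasi-isomorphism by \eqref{equ:pairs}, and its composite with $I$ is $\sigma$. By \eqref{equ:pairs}, the square \eqref{equ:square} is homotopy cartesian for the source of $I$ as well as for its target. This gives the step from $r$ to $r+1$.
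\end{proof}

\subsection{Descent to the rationals}

\begin{lemma}\label{lem:descent}
Let $\cX,\cY$ be functors from a countable category to rational dgcas, with cohomology of finite dimension in each degree. Let $\cT_0$ be a set of objects, with isomorphisms $f_T:H\cX(T)\to H\cY(T)$ for $T\in\cT_0$. Assume the following.
\begin{enumerate}
\item Some equivalence $\cX\otimes\R\simeq\cY\otimes\R$ induces the $f_T$.
\item Every self-equivalence of $\cX\otimes\C$ that is the identity on cohomology at $\cT_0$ acts unipotently on each cohomology group at each object.
\end{enumerate}
Then some rational equivalence $\cX\simeq\cY$ induces the $f_T$.
\end{lemma}

\begin{proof}
Such functors are the algebras over a colored operad $\mathsf O$ of countable dimension. Let $\mathsf O_+$ be the augmented operad obtained by adjoining new identities. The old identities act on an $\mathsf O_+$-algebra by idempotents, and taking their images is an exact retraction onto $\mathsf O$-algebras. So we may work with $\mathsf O_+$-algebras.

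Let $\mathsf Q$ be the bar construction of $\mathsf O_+$. It is spanned by trees with vertices in $\mathsf O$. Homotopy transfer equips the cofree conilpotent coalgebras $\mathsf Q(H\cX)$ and $\mathsf Q(H\cY)$ with rational codifferentials. Over any extension field, an isomorphism $H\cX\to H\cY$ is induced by an equivalence if and only if it is the linear term of an isomorphism of these dg coalgebras \cite[Sections 10.3, 10.4, 11.4]{LoV}. The proofs of these facts use only the filtration by the number of vertices. They are unaffected by colors and by operations of arity at most one.

A coalgebra map is determined by a linear map $\mathsf Q(H\cX)\to H\cY$, and the target is finite dimensional in each degree and color. Hence the isomorphisms inducing the $f_T$ are the points of an affine $\Q$-scheme $P$, defined by polynomial equations in countably many variables. By (1) it is nonempty. It is therefore a torsor under the affine group scheme $\mathcal U$ of those automorphisms of $\mathsf Q(H\cX)$ whose linear term is the identity at $\cT_0$.

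The representation $\mathsf Q(H\cX)$ of $\mathcal U$ is faithful, and it is an increasing union of a sequence of finite dimensional subrepresentations. So $\mathcal U$ is the limit of a tower of surjections between its images $\mathcal U_i$ in these. On the associated graded for the number of vertices, $\mathcal U$ acts through the linear term. By (2), all $\mathcal U_i$ are therefore unipotent.

Write $P=\lim P_i$ with the induced $\mathcal U_i$-torsors $P_i$. Torsors under unipotent algebraic groups over $\Q$ have rational points. Applying this to $P_1$ and to the fibers of $P_{i+1}\to P_i$, we obtain a rational point of $P$.
\end{proof}

To make the identification of the operad independent of $M$, we treat all manifolds at once. Let $J$ be a set of representatives for the isomorphism classes of data $(M,A)$ as in Theorem \ref{thm:main}, with $n$ fixed. For $\K=\Q$ it is countable. Let $\cT_J$ be the category with one copy of the trees and one copy of the forests for each element of $J$. The $\cS_A$ and the $Y_M$ combine into functors $\cS$ and $Y$ on $\cT_J$. Choose a cofibrant replacement $\tilde\cS\to\cS$ in based diagrams on $\cT_J$.

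\begin{proposition}\label{prop:rational}
There is a quasi-isomorphism $\tilde\cS\to\Omega(Y)$ over $\K$ that induces the identity of $B$ at $\bullet$.
\end{proposition}

\begin{proof}
Since $\tilde\cS$ is cofibrant, it suffices to find an equivalence with this property. The real equivalences of Proposition \ref{prop:real} all restrict to the same zigzag on trees, so they combine into one on $\cT_J$. This settles the case $\K=\R$.

For $\K=\Q$ we apply Lemma \ref{lem:descent}. Let $\cT_0$ consist of $\bullet$, the tree formed by a root with two successors, and the copies of $\underline1$. At these objects the real equivalence is rational on cohomology. This is clear for $B$ and $H(A)$. For even $n$ we have $H(\sC(2))=B/(e)$. For odd $n$ the class $[\psi]$ is rational, being the only anti-invariant class of degree $n-1$ with fiber integral $c_1$.

To check condition (2), represent the self-equivalence by an endomorphism $g$ of $\tilde\cS\otimes\C$. Since $B$ is free and $g$ fixes it on cohomology, we may assume by homotopy extension that $g$ preserves the base. By the long exact sequence, $g$ is unipotent on the cohomology $B\omega_{12}$ of the cone of $B\to\sC(2)$, so it fixes $\omega_{12}$. It is therefore the identity on $H(\sC(U)\otimes_B^{\mathbb L}\C)=H(\FM_n(U);\C)$, because this algebra is generated in arity two. A minimal free resolution over $B$ now shows that $g$ is unipotent on $H(\sC(U))$.

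By the K\"unneth spectral sequence over $B$, the map $g$ is unipotent on cohomology at all trees. For the same reason it is so at all forests with $r$ roots, as soon as it is so at $\underline r$. The latter holds for $r\leq1$, and follows for all $r$ by induction from the long exact sequence of \eqref{equ:square}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Give $\Omega(Y)$ the base induced by Proposition \ref{prop:rational}, and restrict to the copy of $\cT$ belonging to $(M,A)$. Together with Lemma \ref{lem:frames} we obtain the quasi-isomorphisms
\[
\cS_A^{fr}\leftarrow\tilde\cS^{fr}\to\Omega(Y)^{fr}\to\Omega(Y^{fr})\leftarrow\Omega\big(\cN(\FM_n^{fr},\FM_M^{fr})\big).
\]
On trees, none of them depends on $(M,A)$. This proves (1). Adding the map $\Phi$ of Lemma \ref{lem:gauge} on the left proves (2).\hfill\qed

\subsection{Classification of the modules}
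We say that $\FM_M^{fr}$ and $\FM_{M'}^{fr}$ are \emph{equivalent over $\K$} if the forms on their nerves are related by an equivalence whose restriction to trees is homotopic to the identity.

\begin{corollary}\label{cor:class}
Let $M$ and $M'$ be $n$-manifolds as in Theorem \ref{thm:main}. The modules $\FM_M^{fr}$ and $\FM_{M'}^{fr}$ are equivalent over $\K$ if and only if there is an equivalence $\Omega(M)\simeq\Omega(M')$ preserving the fundamental class and the Pontryagin classes.
\end{corollary}

\begin{proof}
Given such an equivalence, the same $A$ with the same cocycles serves for both manifolds, and Theorem \ref{thm:main}(1) applies.

For the converse, let $T_k$ be obtained from a tree or forest $T$ by replacing every element with a chain of $k+1$ elements. Then $k\mapsto Y^{fr}(T_k)$ is the \v Cech nerve of the bundle $Y^{fr}(T)\to Y(T)$. Hence
\[
\Omega(Y(T))\simeq\operatorname{holim}_k\Omega(Y^{fr}(T_k)),
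\]
naturally for injective morphisms. An equivalence of modules thus gives an equivalence $\Omega(Y_M)\simeq\Omega(Y_{M'})$ on the subcategory of injective morphisms, which is the identity on trees. The morphism $\bullet\to\underline1$ shows that the resulting equivalence $\Omega(M)\simeq\Omega(M')$ preserves the Pontryagin classes.

Now consider \eqref{equ:square} for $r=1$, which involves only injective morphisms. The relative cohomology of its bottom row contains the Thom class of $TM$. This class is pulled back from the trees, so it is preserved. Through the relative cohomology of the top row it maps to the diagonal class in $H(M)\otimes H(M)$, and the diagonal class determines the fundamental class.
\end{proof}

\begin{remark}
Factorization homology is the derived tensor product with the chains on $\FM_M^{fr}$, and these are recovered from a model by dualizing. So for the manifolds considered here, factorization homology with coefficients in any oriented $n$-disk algebra in rational chain complexes depends only on the oriented rational homotopy type and the Pontryagin classes.
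\end{remark}

\end{document}
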